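\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\symmdiff}{\mathbin{\triangle}}
\newcommand{\RSM}{\textsc{Robust Submodular Minimizer}}
\newcommand{\CBSM}{\textsc{Cut-Budgeted Submodular Minimization}}

\title{A Parameterized Approximation Scheme for\\ Submodular Minimization with Bounded Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

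\begin{document}
\maketitle

\begin{abstract}
In recoverable submodular minimization we choose a set $X$ at cost $f_0(X)$, learn which of $k$ scenarios has occurred, change at most $d$ elements, and pay the cost $f_i$ of the resulting set. All costs are non-negative submodular functions given by value oracles. Kakimura and Schlotter (SWAT 2024) showed that one can decide in fixed-parameter tractable (FPT) time whether every scenario can be served by an exact minimizer, and they proposed the general optimization problem. We determine its approximability for the parameter $(k,d)$.
\begin{itemize}
\item The expected cost can be approximated within $1+\eps$ in FPT time, although computing it exactly is $\mathsf{W}[1]$-hard.
\item The worst-case cost can be approximated within $k+\eps$ in FPT time. For every $k\ge 2$, the ratio $k-\eps$ needs exponentially many queries.
\end{itemize}
Both algorithms follow from our main theorem, which applies to an \emph{arbitrary} submodular objective and any number of budgets on directed cuts. If the budgets sum to $K$, then in deterministic time $2^{(K/\eps)^{O(1)}}$ times a polynomial we find a set that respects every budget and whose excess over the unconstrained minimum is within a factor $1+\eps$ of the best possible.
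\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the price of committing to a solution before its cost is known. Imagine that we must select an $(s,t)$-cut in a network today. Tomorrow the capacities will follow one of $k$ known scenarios, and we will be allowed to move at most $d$ vertices across the cut. With luck, some cut is within $d$ moves of a minimum cut in every scenario. If the scenarios disagree too much for that, we still have to make a choice, and we want to lose as little as possible.

To state the problem in general, let $f_0,f_1,\dots,f_k\colon 2^V\to\N$ be submodular functions and let $d\in\N$. A \emph{plan} is a tuple $(X,Y_1,\dots,Y_k)$ of subsets of $V$ with $|X\symmdiff Y_i|\le d$ for every $i\in[k]=\{1,\dots,k\}$. Its \emph{worst-case cost} is
\begin{equation}
\label{eq:worst}
f_0(X)+\max_{i\in[k]}f_i(Y_i),
\end{equation}
and, for given rational probabilities $p_1,\dots,p_k$, its \emph{expected cost} is
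\begin{equation}
\label{eq:expected}
f_0(X)+\sum_{i\in[k]}p_if_i(Y_i).
\end{equation}

Kakimura and Schlotter~\cite{KS} studied \RSM{}, which asks for a plan in which each $Y_i$ minimizes $f_i$. They proved that this problem is fixed-parameter tractable in $(k,d)$, and $\mathsf{NP}$-hard already for $k=3$ and for $d=1$. If $f_0=0$ and every $f_i$ is shifted to have minimum zero, their problem asks whether the optimum of~\eqref{eq:worst} is zero. They propose the objective~\eqref{eq:worst} at the end of their paper, but their algorithms give no guarantee when the optimum is positive.

The distance $|X\symmdiff Y_i|$ is the size of a cut in a matching between two copies of $V$. We therefore treat both objectives through the following problem, in which $\delta_A(X)$ denotes the edges of $A$ that leave $X\cup\{s\}$.

\begin{center}
\fbox{\parbox{0.94\linewidth}{
\CBSM{}:\\[3pt]
\begin{tabular}{p{1.1cm}p{0.82\linewidth}}
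Input: & A submodular function $g\colon 2^V\to\Z$, multisets $A_1,\dots,A_k$ of directed edges on $V\cup\{s,t\}$, and budgets $d_1,\dots,d_k\in\N$.\\
Task: & Minimize $g(X)$ over the \emph{feasible} sets, that is, the sets $X\subseteq V$ with $|\delta_{A_i}(X)|\le d_i$ for every $i\in[k]$.
\end{tabular}}}
\end{center}

Throughout, $K=\max\{2,\sum_i d_i\}$. The function $g$ need not be monotone, symmetric or representable by a graph, and its values are not bounded in terms of $K$.

\subsection{Our Contributions and Techniques}

Our results are listed below and summarized in Table~\ref{tab:summary}.
\begin{enumerate}
\item \CBSM{} has an efficient parameterized approximation scheme (Theorem~\ref{thm:main}). In time $2^{(K/\eps)^{O(1)}}$ times a polynomial we find a feasible set $X$ with
\[
g(X)-\min g\le(1+\eps)(\OPT-\min g),
\]
where $\min g$ is the unconstrained minimum. This is our main result.
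\item With parameter $(k,d,1/\eps)$, the expected cost~\eqref{eq:expected} can be approximated within $1+\eps$, and the worst-case cost~\eqref{eq:worst} within $k+\eps$ (Corollary~\ref{cor:recoverable}).
\item These ratios are the best possible. Exact optimization is $\mathsf{W}[1]$-hard even for $k=1$ (Proposition~\ref{prop:exact}). For $k\ge2$, the ratio $k-\eps$ for~\eqref{eq:worst} needs exponentially many queries (Theorem~\ref{thm:lower}).
\item Along the way we obtain an exact FPT algorithm for finding a set $X$ with $f_i(X)\le d_i$ for all $i$, where the $f_i$ are arbitrary non-negative integer-valued submodular functions (Proposition~\ref{prop:feasible}).
\end{enumerate}

We outline the proof of the main theorem. The algorithm keeps a distributive lattice that contains an optimal set $X^*$, and shrinks it by adding implications. It is guided by a Lagrangian $h$, the sum of the budget functions and a scaled copy of $g$. The scaling makes $h(X^*)=O(K/\eps)$. We are done if some near-minimizer of $h$ minimizes every budget function over the current lattice. Otherwise each near-minimizer is left by an edge of a residual graph, and we call such edges critical.

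There can be too many critical edges to branch on them. The core of the proof consists of two structural facts that hold for every submodular objective. First, the critical edges can be arranged in $O(K/\eps)$ sequences, each of which is crossed exactly once by every near-minimizer (Lemma~\ref{lem:chains}). Second, $X^*$ crosses each sequence only $O((K/\eps)^3)$ times, although $X^*$ need not be a near-minimizer (Lemma~\ref{lem:entries}).

A binary search argument then isolates one crossing of $X^*$ in each sequence, with a polylogarithmic number of branches (Lemma~\ref{lem:force}). If an isolated crossing is at a critical edge, we force all remaining sets to spend one more unit of some budget. If none is, we eliminate all near-minimizers, so the minimum of $h$ rises. Neither event can happen more than $(K/\eps)^{O(1)}$ times.

\subsection{Related Work}

\emph{Recoverable robustness} is due to Liebchen et al.~\cite{LLMS}. When changes are charged in a sum instead of being bounded, the corresponding submodular and cut problems can be solved in polynomial time~\cite{KKKO,BEK}. The closest work with hard bounds on the changes is~\cite{KS}.

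\emph{Constrained submodular minimization} is very hard to approximate in polynomial time. Svitkina and Fleischer~\cite{SF} proved a lower bound of $\Omega(\sqrt{n/\log n})$ for a single cardinality constraint; see also~\cite{IB}. When $g$ is a weighted cut function and $k=1$, our problem contains network flow interdiction. For that problem, Lagrangian relaxation either approximates the objective or exceeds the budget~\cite{Burch}, and a true approximation is about as hard as one for \textsc{Densest $k$-Subgraph}~\cite{CZ}. Cong and Tian~\cite{CT} use near-minimizers of a Lagrangian to interdict global cuts. There the near-minimizers can be enumerated, whereas ours can be exponentially many.

In \emph{parameterized complexity}, the case $g=0$ is the multi-budgeted directed cut problem of Kratsch et al.~\cite{KLMPW}, on which the FPT algorithm of~\cite{KS} for $(k,d)$ rests. Directed flow-augmentation, due to Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{KKPW}, also optimizes a weight on the cut edges. We borrow two ideas from these papers: adding edges that the unknown solution respects, and measuring progress by the growth of a minimum cut. Their algorithms rely on the solution being an inclusion-minimal cut. This fails here, because an optimal set may cut an edge solely to lower $g$.

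Oum and Soko{\l}owski~\cite{OS} encode all sets of value $r$ of a connectivity function in size $n^{O(r)}$. Their uncrossing argument against large skew matchings is similar in spirit to Claim~\ref{clm:exits} and Lemma~\ref{lem:chains}. Our query lower bound applies Vondr\'ak's symmetry gap technique~\cite{Vondrak}.

To the best of our knowledge, the only way known so far to come close to the optimum for a general $g$ was to guess the edges leaving the solution, which takes $K$ factors of the input size.

\section{Preliminaries}
\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$, and logarithms have base two.

\paragraph*{Graphs and Cuts}
All edges are directed and have their ends in $V\cup\{s,t\}$. We identify $X\subseteq V$ with the cut $X\cup\{s\}$, so we always regard $s$ as inside $X$ and $t$ as outside. An edge $uv$ \emph{leaves} $X$ if $u\in X$ and $v\notin X$. The indicator of this event is a submodular function of $X$. Parallel edges are counted separately.

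\paragraph*{Distributive Lattices}
For an edge set $H$, let $\LL(H)$ be the family of sets that no edge of $H$ leaves. It is closed under union and intersection, and it may be empty. We will use the following uncrossing inequalities.

\begin{observation}
\label{obs:uncross}
Let $a$ be a non-negative submodular function on $\LL(H)$.
\begin{enumerate}
\item[(i)] For $Y,Y'\in\LL(H)$, both $a(Y\cap Y')$ and $a(Y\cup Y')$ are at most $a(Y)+a(Y')$.
\item[(ii)] Let $X$ and $Q_1\subseteq\dots\subseteq Q_m$ belong to $\LL(H)$. With $X_0=X$ and $X_p=X\cup Q_p$, we have
\[
a(X_m)+\sum_{p=1}^m a(X_{p-1}\cap Q_p)\le a(X)+\sum_{p=1}^m a(Q_p).
\]
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) is immediate. For (ii), sum $a(X_p)+a(X_{p-1}\cap Q_p)\le a(X_{p-1})+a(Q_p)$ over $p\in[m]$.
\end{proof}

\paragraph*{Submodular Function Minimization}
Submodular functions are accessed through value oracles. The size $|I|$ of an instance includes an upper bound on the bit length of the function values. A submodular function can be minimized over $\LL(H)$ in polynomial time~\cite{Schrijver}. By adding the edges $sx$ and $yt$, we can also restrict the minimization to sets that contain $x$ and avoid $y$.

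\paragraph*{Parameterized Complexity}
We follow the terminology of~\cite{Cygan}. An \emph{efficient parameterized approximation scheme} achieves the ratio $1+\eps$ in time $F(K,\eps)|I|^{O(1)}$ for a computable function $F$, with an absolute constant in the exponent. Since $x^q\le q!\,e^x$ for $x\ge0$, we have
\begin{equation}
\label{eq:polylog}
(\log|I|)^q\le 2^{O(q\log q)}\,|I|\qquad\text{for every integer } q\ge2.
\end{equation}

\section{Algorithms for a small total budget}
\label{sec:alg}

Section~\ref{sec:force} develops our branching rule, and Section~\ref{sec:feasible} shows it at work on a feasibility problem. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:recoverable} applies it to recoverable minimization.

\subsection{Isolating a crossing}
\label{sec:force}

A \emph{route} is a sequence $s=x_0,x_1,\dots,x_N=t$ of vertices, possibly with repetitions. Its \emph{step} $j\in[N]$ is the pair $x_{j-1}x_j$. A set $X$ \emph{exits} at step $j$ if $x_{j-1}\in X$ and $x_j\notin X$. It \emph{enters} at step $j$ if $x_{j-1}\notin X$ and $x_j\in X$. Every set has exactly one more exit than it has entries.

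\begin{lemma}
\label{lem:force}
Suppose that each step of a route has a label from a set $\Lambda$, and let $r\in\N$. We can list, in polynomial time per candidate, at most $|\Lambda|(2\lceil\log N\rceil+1)^r$ pairs $(i,F)$, where $i\in\Lambda$ and $F$ is an edge set, such that
\begin{enumerate}
\item[(a)] for each listed pair, every set in $\LL(F)$ exits at some step with label $i$;
\item[(b)] every set with at most $r$ entries belongs to $\LL(F)$ for some listed pair.
\end{enumerate}
\end{lemma}

\begin{proof}
For a non-empty set $J=\{j_1<\dots<j_q\}$ of steps, let
\[
F(J)=\{s\,x_{j_1-1}\}\cup\{x_{j_p}x_{j_{p+1}-1}:p\in[q-1]\}\cup\{x_{j_q}t\}.
\]
These edges and the steps in $J$ form a walk from $s$ to $t$. Hence every set in $\LL(F(J))$ exits at a step in $J$.

Let $L=\lceil\log N\rceil$, and let the \emph{code} of step $j$ be the $L$-bit binary expansion of $j-1$. Choose a label $i$, and prescribe the values of at most $r$ of the $L$ bits. Let $J$ consist of the steps with label $i$ whose codes have the prescribed bits, and list $(i,F(J))$ if $J\ne\emptyset$. There are at most $|\Lambda|(2L+1)^r$ choices, and (a) holds.

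To prove (b), let $X$ have at most $r$ entries. Extend the route to $2^L$ steps by repeating $t$. We define intervals of steps $I_0\supseteq\dots\supseteq I_L$, each starting at a vertex inside $X$ and ending at a vertex outside $X$. The interval $I_0$ is the whole route. Let $I_p$ be the right half of $I_{p-1}$ if the middle vertex of $I_{p-1}$ is in $X$, and the left half otherwise. Denote the discarded half by $I'_p$. Then $I_L$ is a single step $j^*$. The set $X$ exits there, so $j^*\le N$.

Call $p$ \emph{bad} if $X$ enters at some step of $I'_p$. The discarded halves have no steps in common, so at most $r$ indices are bad. Suppose that $p$ is not bad. If $I'_p$ is a left half, then it ends inside $X$, so all its vertices are inside $X$. If it is a right half, then it starts outside $X$, so all its vertices are outside $X$.

Now choose the label of $j^*$, and for each bad $p$ prescribe the $p$-th most significant bit as in the code of $j^*$. The resulting set $J$ contains $j^*$. Any other $j\in J$ lies in $I'_p$, where $p$ is the first position at which the two codes differ, and this $p$ is not bad. Thus the steps of $J$ before $j^*$ have both ends inside $X$, and those after $j^*$ have both ends outside $X$. Each edge of $F(J)$ therefore has its head inside $X$ or its tail outside $X$. This means that $X\in\LL(F(J))$.
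\end{proof}

\subsection{An exact algorithm for submodular budgets}
\label{sec:feasible}

The following statement extends the fixed-parameter tractability result of~\cite{KLMPW} from cut functions to value oracles. It is not needed for the main theorem, but its proof shows the branching in its simplest form.

\begin{proposition}
\label{prop:feasible}
Given submodular functions $f_1,\dots,f_k\colon2^V\to\N$ and $d_1,\dots,d_k\in\N$, we can find a set $X$ with $f_i(X)\le d_i$ for all $i\in[k]$, or report that there is none, in time $2^{O(K^2\log K)}|I|^{O(1)}$.
\end{proposition}

\begin{proof}
After replacing the functions with $d_i=0$ by their sum, we have $k\le K+1$. We search for a solution in $\LL(H)$, starting with $H=\emptyset$. Let $\lambda_i$ be the minimum of $f_i$ over $\LL(H)$, and let $\LL_i$ be the lattice of the sets in $\LL(H)$ that attain it. We abandon the branch if $\LL(H)=\emptyset$ or if $\lambda_i>d_i$ for some $i$.

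Let $D_i$ consist of all pairs $xy$ such that every member of $\LL_i$ containing $x$ also contains $y$. For a vertex set $S$ with $s\in S$, put $\cl_i(S)=\{y:xy\in D_i\text{ for some }x\in S\}$. If $t\notin\cl_i(S)$, then $\cl_i(S)\in\LL_i$, because it is the union over $x\in S$ of the smallest members of $\LL_i$ containing $x$.

Let $S$ be the set of vertices reachable from $s$ in $\bigcup_iD_i$. If $t\notin S$, then $S=\cl_i(S)\in\LL_i$ for all $i$, and we output $S$. Otherwise we take a shortest path $s=x_0,\dots,x_N=t$ as a route, and label each step with an index $i$ such that the step is in $D_i$.

\begin{claim}
\label{clm:exits}
A solution $X\in\LL(H)$ exits at no more than $d_i$ steps with label $i$.
\end{claim}
\begin{proof}
Let these steps be $j_1<\dots<j_m$, where $m\ge1$. For $p<m$, let $Q_p=\cl_i(\{x_0,\dots,x_{j_p-1}\})$. As the path is shortest, $Q_p$ contains no $x_j$ with $j>j_p$. In particular $t\notin Q_p$, so $Q_p\in\LL_i$.

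Apply Observation~\ref{obs:uncross}(ii) to $a=f_i-\lambda_i$ and $Q_1,\dots,Q_{m-1}$. Put $Z_p=X_{p-1}\cap Q_p$ for $p<m$, and $Z_m=X_{m-1}$. Each $Z_p$ contains $x_{j_p-1}$ and avoids $x_{j_p}$. Hence $Z_p\notin\LL_i$, which gives $a(Z_p)\ge1$. It follows that $m\le a(X)\le d_i$.
\end{proof}

So a solution in $\LL(H)$ has fewer than $K$ entries. We apply Lemma~\ref{lem:force} with $r=K$ and recurse on $H\cup F$ for every listed pair $(i,F)$. By (b), each solution survives in some branch. By (a), no member of $\LL_i$ survives in the branch $(i,F)$, so the lattice becomes empty or $\lambda_i$ increases. The search tree has depth at most $K+1$, and~\eqref{eq:polylog} gives the running time.
\end{proof}

\subsection{The approximation scheme}
\label{sec:main}

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given an instance $I$ of \CBSM{} and a rational $\eps\in(0,1]$, either reports correctly that no set is feasible, or finds a feasible set $X$ with
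\[
g(X)-\min g\le(1+\eps)(\OPT-\min g).
\]
It runs in time $2^{O((K/\eps)^{10}\log(K/\eps))}|I|^{O(1)}$.
\end{theorem}

We first normalize the instance. Subtracting a constant, we assume $\min g=0$. Let $H_0$ be the union of those $A_i$ with $d_i=0$. We will only consider sets in $\LL(H_0)$, so we may discard these indices and assume $k\le K$.

The algorithm only ever records feasible sets. For the analysis, suppose that an optimal set $X^*$ exists. We try every $\gamma\in\{\frac12,1,2,4,\dots\}$ up to a power of two that bounds the values of $g$, and return the best set recorded. One of these polynomially many values satisfies
\begin{equation}
\label{eq:gamma}
\OPT\le\gamma\le\max\{2\,\OPT,\tfrac12\}.
\end{equation}
For a fixed $\gamma$, define
\[
\hat g=\frac{4K}{\eps\gamma}\,g,\qquad h(Y)=\hat g(Y)+\sum_{i\in[k]}|\delta_{A_i}(Y)|,
\]
and the constants
\[
w=\Big\lceil\frac{5K}{\eps}\Big\rceil,\qquad \beta=\frac1{2(w+1)^2},\qquad m=4w(w+1)^2,\qquad \eta=\frac{\beta}{2m}.
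\]
Note that $m\beta=2w$. The function $h$ is non-negative and submodular, and~\eqref{eq:gamma} implies $h(X^*)\le 4K/\eps+K\le w$.

\paragraph*{Residual edges}
A node of the search tree is an edge set $H\supseteq H_0$. If $\LL(H)\neq\emptyset$, let
\[
\mu(H)=\min_{Y\in\LL(H)}h(Y),\qquad\lambda_i(H)=\min_{Y\in\LL(H)}|\delta_{A_i}(Y)|.
\]
We call $H$ \emph{alive} if $\LL(H)\ne\emptyset$, $\mu(H)\le w$, and $\lambda_i(H)\le d_i$ for all $i$. Fix such an $H$. The \emph{slack} of a set $Y\in\LL(H)$ is $a(Y)=h(Y)-\mu(H)$. Whenever we speak of the slack of a set, the set is understood to lie in $\LL(H)$.

\begin{observation}
\label{obs:residual}
For each $i\in[k]$ we can compute in polynomial time an edge multiset $R_i$ such that $|\delta_{A_i}(Y)|=\lambda_i(H)+|\delta_{R_i}(Y)|$ for all $Y\in\LL(H)$.
\end{observation}
\begin{proof}
Give the edges of $A_i$ capacity one, and add the edges of $H$ with infinite capacity. By the max-flow min-cut theorem there are $\lambda_i(H)$ paths from $s$ to $t$ that together use each edge of $A_i$ at most once. Let $R_i$ contain the unused edges of $A_i$ and, for each path, a reversed copy of each of its edges. A path can leave $Y\in\LL(H)$ only along edges of $A_i$, and it leaves $Y$ exactly once more than it enters $Y$. Summing over the paths gives the identity.
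\end{proof}

Let $R$ be the disjoint union of $R_1,\dots,R_k$. On $\LL(H)$ we now have
\begin{equation}
\label{eq:h}
h(Y)=\hat g(Y)+\sum_{i\in[k]}\lambda_i(H)+|\delta_R(Y)|.
\end{equation}

\paragraph*{The structure of critical edges}
An edge of $R$ is \emph{critical} if it leaves some set of slack at most $\eta$. We call such a set a \emph{witness} for the edge. For vertices $x$ and $y$, write $x\Rightarrow y$ if every set of slack at most $\beta$ that contains $x$ also contains $y$. This relation is transitive. Both the relation and the critical edges can be computed with one submodular minimization for each pair of vertices.

\begin{lemma}
\label{lem:chains}
In polynomial time we can partition the critical edges into at most $w$ sequences with the following property. If $u_1v_1,\dots,u_qv_q$ is one of the sequences, then on the route
\begin{equation}
\label{eq:route}
s,u_1,v_1,u_2,v_2,\dots,u_q,v_q,t
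\end{equation}
every set of slack at most $\beta$ has no entry, and hence exactly one exit.
\end{lemma}

\begin{proof}
We first show that $v\Rightarrow u$ for every critical edge $uv$. Let $P$ be a witness, and let $Y\in\LL(H)$ contain $v$ but not $u$. The edge $uv$ leaves $P$, and it leaves none of $Y$, $P\cap Y$ and $P\cup Y$. All other terms of~\eqref{eq:h} are submodular, so
\[
a(P)-1+a(Y)\ge a(P\cap Y)+a(P\cup Y)\ge0.
\]
Thus $a(Y)\ge1-\eta>\beta$, as required.

For critical edges, define $uv\prec u'v'$ if $u'\Rightarrow v$. A witness for $uv$ has slack at most $\eta\le\beta$, so $\prec$ is irreflexive. If $uv\prec u'v'\prec u''v''$, then $u''\Rightarrow v'\Rightarrow u'\Rightarrow v$. Hence $\prec$ is a strict partial order.

Suppose that $u_1v_1,\dots,u_{w+1}v_{w+1}$ form an antichain. Then for all $i,j\in[w+1]$, including $i=j$, some set $Y_{ij}$ of slack at most $\beta$ contains $u_i$ and avoids $v_j$. The set
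\[
Y=\bigcup_{i}\bigcap_{j}Y_{ij}
\]
contains every $u_i$ and no $v_j$. By Observation~\ref{obs:uncross}(i), its slack is at most $(w+1)^2\beta=\frac12$. Using~\eqref{eq:h} and $\hat g\ge0$, we reach the contradiction
\[
w+1\le|\delta_R(Y)|\le h(Y)\le\mu(H)+\tfrac12\le w+\tfrac12 .
\]

By Dilworth's theorem~\cite{Dilworth}, the critical edges split into at most $w$ chains, which can be found by bipartite matching. List each chain in increasing order. Then $y\Rightarrow x$ holds for every step $xy$ of~\eqref{eq:route}; for the first and the last step this is trivial. So no set of slack at most $\beta$ has an entry.
\end{proof}

The slack of $X^*$ may be far larger than $\beta$, so Lemma~\ref{lem:chains} says nothing about it. The next lemma uses the gap between $\eta$ and $\beta$ to show that the costs of different entries add up.

\begin{lemma}
\label{lem:entries}
A set $X\in\LL(H)$ with $h(X)\le w$ has at most $2m$ entries on each route~\eqref{eq:route}.
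\end{lemma}

\begin{proof}
Write the route as $x_0,\dots,x_N$, so that its even steps are critical edges. By Lemma~\ref{lem:chains}, a witness for the edge at step $e$ contains $x_j$ if and only if $j<e$.

Suppose that $X$ has at least $2m+1$ entries. No two consecutive steps are both entries. Taking every second entry, we obtain entries $j_1<\dots<j_{m+1}$ with $j_{p+1}\ge j_p+4$. For $p\in[m]$, one of the steps $j_p+1$ and $j_p+2$ is even; let $P_p$ be a witness for it. Put $Q_p=P_1\cup\dots\cup P_p$. Then $Q_p$ contains $x_{j_p}$ and avoids $x_{j_{p+1}-1}$. Moreover, $a(Q_p)\le m\eta=\beta/2$ by Observation~\ref{obs:uncross}(i).

Let $X_0=X$ and $X_p=X\cup Q_p$. For each $p\in[m]$, the set $X_{p-1}\cap Q_p$ contains $x_{j_p}$ and avoids $x_{j_p-1}$. It therefore has an entry, and its slack exceeds $\beta$ by Lemma~\ref{lem:chains}. Observation~\ref{obs:uncross}(ii) yields
\[
m\beta<\sum_{p=1}^m a(X_{p-1}\cap Q_p)\le a(X)+\frac{m\beta}{2}.
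\]
Hence $a(X)>m\beta/2=w$. This contradicts $a(X)\le h(X)\le w$.
\end{proof}

\paragraph*{Description of the algorithm}
For each value of $\gamma$ we call the following procedure on $H_0$.

\begin{center}
\fbox{\parbox{0.94\linewidth}{
\textsf{Search}$(H)$:
\begin{enumerate}
\item If $H$ is not alive, return.
\item Compute $R$. If $\LL(H\cup R)$ contains a set of slack at most $\eta$, record one such set and return.
\item Compute the routes of Lemma~\ref{lem:chains}. Give label $i$ to each even step that is an edge of $R_i$, and label $0$ to each odd step.
\item Apply Lemma~\ref{lem:force} with $r=2m$ to each route. For every way of choosing one listed pair per route, let $H'$ be the union of $H$ and the chosen edge sets, and call \textsf{Search}$(H')$.
\end{enumerate}}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that every recursive call makes progress.

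\begin{claim}
\label{clm:progress}
For each $H'$ in step 4 with $\LL(H')\ne\emptyset$, either $\lambda_i(H')\ge\lambda_i(H)+1$ for some $i\in[k]$, or $\mu(H')>\mu(H)+\eta$.
\end{claim}
\begin{proof}
Suppose that some chosen pair has a label $i\ge1$. By Lemma~\ref{lem:force}(a), an edge of $R_i$ leaves each set in $\LL(H')$. Observation~\ref{obs:residual} then gives the first alternative.

Otherwise all chosen pairs have label $0$. Assume that some $Y\in\LL(H')$ has $h(Y)\le\mu(H)+\eta$. The procedure did not return in step 2, so some edge of $R$ leaves $Y$. This edge is critical, with $Y$ as a witness. Thus $Y$ exits at an even step of one of the routes. By Lemma~\ref{lem:force}(a), it also exits at an odd step of the same route. This contradicts Lemma~\ref{lem:chains}.
\end{proof}

Along a branch, the non-negative quantities $\mu$ and $\lambda_i$ never decrease. The search tree therefore has depth at most $K+w/\eta+1=O(w^6)$. There are at most $w$ routes at each node. They have polynomial length and use at most $K+1$ labels, so a node has at most $(\log|I|)^{O(wm)}=(\log|I|)^{O(w^4)}$ children. The tree has $(\log|I|)^{O(w^{10})}$ nodes in total, and the running time follows from~\eqref{eq:polylog}.

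It remains to prove correctness. A set $Y$ recorded at a node $H$ satisfies $|\delta_{A_i}(Y)|=\lambda_i(H)\le d_i$ for all $i$ and lies in $\LL(H_0)$, so it is feasible. Consider the run in which $\gamma$ satisfies~\eqref{eq:gamma}. We have $X^*\in\LL(H_0)$, and any node $H$ with $X^*\in\LL(H)$ is alive. If such a node does not record a set, then Lemmas~\ref{lem:entries} and~\ref{lem:force}(b) provide a child $H'$ with $X^*\in\LL(H')$. Since the tree is finite, some node $H$ with $X^*\in\LL(H)$ records a set $Y$. For this set,
\[
\hat g(Y)\le h(Y)\le\mu(H)+\eta\le h(X^*)+1\le\hat g(X^*)+2K.
\]
That is, $g(Y)\le\OPT+\eps\gamma/2$. If $\OPT\ge1$, this is at most $(1+\eps)\OPT$ by~\eqref{eq:gamma}. If $\OPT=0$, it is at most $\frac14$, and so $g(Y)=0$ by integrality.
\end{proof}

\subsection{Recoverable minimization}
\label{sec:recoverable}

\begin{corollary}
\label{cor:recoverable}
Let $f_0,\dots,f_k\colon2^V\to\N$ be submodular, let $d\in\N$, and let $\eps\in(0,1]$. In deterministic time $2^{(k(d+1)/\eps)^{O(1)}}|I|^{O(1)}$ we can find
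\begin{enumerate}
\item[(i)] a plan whose expected cost is within a factor $1+\eps$ of the optimum;
\item[(ii)] a plan whose worst-case cost is within a factor $k+\eps$ of the optimum;
\item[(iii)] a solution $X$ of \RSM{} for $f_1,\dots,f_k$ and $d$, if there is one, such that $f_0(X)$ is within a factor $1+\eps$ of the minimum over all solutions.
\end{enumerate}
\end{corollary}

\begin{proof}
Take disjoint copies $V^0,\dots,V^k$ of $V$, and view a tuple $(X,Y_1,\dots,Y_k)$ as a subset of their union. As in~\cite{KS}, let $A_i=\{v^0v^i,v^iv^0:v\in V\}$ have budget $d$. Exactly $|X\symmdiff Y_i|$ edges of $A_i$ leave the tuple, so the feasible sets are the plans. For a non-negative $g$, the guarantee of Theorem~\ref{thm:main} implies the ratio $1+\eps$.

For (i), let $g$ be the submodular function~\eqref{eq:expected}, multiplied by a common denominator of the $p_i$.

For (ii), let $g=f_0(X)+\sum_if_i(Y_i)$ and use accuracy $\eps/k$. On every plan, $g$ lies between the worst-case cost and $k$ times that cost.

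For (iii), let $g=f_0(X)$. Compute the edge set $D_i$ from the proof of Proposition~\ref{prop:feasible} with $H=\emptyset$; it satisfies $\LL(D_i)=\arg\min f_i$. Place $D_i$ on $V^i\cup\{s,t\}$ and give it budget zero.
\end{proof}

The same construction covers other patterns of recourse. For example, take any number of stages, each with its own non-negative submodular cost, and allow at most $K$ changes between consecutive stages in total. Putting the matchings between consecutive copies of $V$ into a single edge set gives an approximation scheme with parameter $K$ alone.

\section{Hardness results}
\label{sec:hardness}

Neither $k$ nor $d$ can be dropped from the parameter in Corollary~\ref{cor:recoverable}. Indeed, any finite approximation ratio decides whether the optimum is zero, and this is $\mathsf{NP}$-hard for $k=3$ and for $d=1$~\cite{KS}. We now show that the ratios cannot be improved either.

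\subsection{\texorpdfstring{$\mathsf{W}[1]$}{W[1]}-hardness of exact optimization}

For $k=1$ the objectives~\eqref{eq:worst} and~\eqref{eq:expected} coincide, and a standard reduction applies.

\begin{proposition}
\label{prop:exact}
Finding an optimal plan is $\mathsf{W}[1]$-hard with parameter $d$, even if $k=1$ and $f_0,f_1$ are cut functions of directed graphs. Unless $\mathsf{FPT}=\mathsf{W}[1]$, there is no approximation scheme with running time $F(d)(|I|/\eps)^{O(1)}$ for a computable function $F$.
\end{proposition}

\begin{proof}
Let the graph $(V,E)$ and the integer $d\ge2$ form an instance of \textsc{Clique}. Put $f_0(X)=(|E|+1)|X|$, which is the cut function of $|E|+1$ parallel edges $vt$ for each $v\in V$. Let $f_1(Y)$ count the members of $E$ not contained in $Y$. This is the cut function obtained by adding the edges $su$ and $uv$ for each $\{u,v\}\in E$, with its ends in an arbitrary order.

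Every optimal plan has $X=\emptyset$, and thus $|Y_1|\le d$. Its cost is $|E|-\binom d2$ exactly if the graph has a clique of size $d$. The optimum is an integer of value at most $|E|$, so the accuracy $\eps=1/(|E|+1)$ determines it.
\end{proof}

\subsection{A tight lower bound for the worst-case cost}

\begin{theorem}
\label{thm:lower}
Fix $k\ge2$ and $\eps>0$. A randomized algorithm that approximates the worst-case cost within $k-\eps$ with probability at least $\frac12$ needs $2^{\Omega(|V|)}$ value queries, even if $d=0$ and $f_0=0$.
\end{theorem}

The proof uses a smoothing lemma of Vondr\'ak. For $\varphi\colon2^U\to\R_+$, the multilinear extension $\Phi(x)$ is the expected value of $\varphi$ on a random set that contains each $u\in U$ independently with probability $x_u$. For a permutation group $\Gamma$ on $U$, let $\bar x$ be the average of the images of $x\in[0,1]^U$ under $\Gamma$.

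\begin{lemma}[{\cite[Section~3]{Vondrak}}]
\label{lem:vondrak}
Let $\varphi\colon2^U\to\R_+$ be submodular and invariant under $\Gamma$, and let $\xi>0$. There are $\tau>0$ and $\hat\Phi\colon[0,1]^U\to\R_+$ with the following properties.
\begin{enumerate}
\item[(i)] $|\hat\Phi(x)-\Phi(x)|\le\xi$ for all $x$.
\item[(ii)] $\hat\Phi(x)=\hat\Phi(\bar x)$ whenever $\|x-\bar x\|^2\le\tau$.
\item[(iii)] If a finite set is partitioned into classes $(W_u)_{u\in U}$ of equal size, and $x(S)_u=|S\cap W_u|/|W_u|$, then $S\mapsto\hat\Phi(x(S))$ is submodular.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q$ be a large constant and $\xi$ a small one. Let $U$ be the union of disjoint sets $B_{i,j}$ of size $q$, for $i\in[k-1]$ and $j\in[k]$. We call $\bigcup_jB_{i,j}$ \emph{layer} $i$. For $i\in[k]$ define
\[
\varphi_i(S)=\big|\{j\in[k]:S\cap B_{i-1,j}\ne\emptyset\text{ and }B_{i,j}\not\subseteq S\}\big|,
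\]
where the first condition is omitted for $i=1$ and the second for $i=k$.

An index $j$ that is counted for $S\cap T$ or for $S\cup T$ is counted for $S$ or for $T$. If it is counted for both $S\cap T$ and $S\cup T$, it is counted for both $S$ and $T$. Hence $\varphi_i$ is submodular. For $S^*=\bigcup_{i<j}B_{i,j}$, only the index $j=i$ is counted, so $\varphi_i(S^*)=1$ for every $i$.

Let $\Gamma$ be generated by the permutations inside each $B_{i,j}$ and by the permutations of the index $j$, applied to all layers at once. Each $\varphi_i$ is invariant under $\Gamma$, and the orbits are the layers. Thus $\bar x$ takes a single value $y_i$ on layer $i$. With $y_0=1$ and $y_k=0$, we have
\[
\Phi_i(\bar x)=k\big(1-(1-y_{i-1})^q\big)\big(1-y_i^{\,q}\big).
\]
Some $i\in[k]$ satisfies $y_{i-1}\ge\frac12\ge y_i$. Therefore
\begin{equation}
\label{eq:symmetric}
\max_{i\in[k]}\Phi_i(\bar x)\ge k(1-2^{-q})^2\qquad\text{for every }x.
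\end{equation}

Apply Lemma~\ref{lem:vondrak} to each $\varphi_i$, and let $\tau$ be the smallest of the resulting thresholds. Let $V$ consist of disjoint sets $V_1,\dots,V_{k-1}$ of size $kqN$. Partition each $V_i$ uniformly at random into classes $W_u$ of size $N$, indexed by the elements of layer $i$. Set $f_i(S)=\hat\Phi_i(x(S))$. These functions are submodular, and the set $\bigcup_{u\in S^*}W_u$ has worst-case cost at most $1+\xi$.

Fix $S\subseteq V$. The vector $\overline{x(S)}$ equals $|S\cap V_i|/|V_i|$ on layer $i$, so it does not depend on the partition. By Hoeffding's inequality for sampling without replacement, $\|x(S)-\overline{x(S)}\|^2\le\tau$ holds with probability $1-2^{-\Omega(N)}$. In that event, $f_i(S)=\hat\Phi_i(\overline{x(S)})$ for all $i$.

Now fix the random bits of an algorithm that makes at most $T$ queries, and run it with the answers $\hat\Phi_i(\overline{x(S)})$. Its queries and its output are then independent of the partition. By the union bound, with probability at least $1-(T+1)2^{-\Omega(N)}$ the true functions agree with these answers on all the queries and on the output. The true run is then identical. By~\eqref{eq:symmetric}, its output costs at least $k(1-2^{-q})^2-\xi$. This exceeds $(k-\eps)(1+\xi)$ for suitable $q$ and $\xi$, so $T=2^{\Omega(N)}$.

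Finally, to obtain integer values, replace $f_i(S)$ by $\lfloor Cf_i(S)\rfloor+|S|\cdot|V\setminus S|$ with $C=|V|^3$. Rounding changes each expression $Cf_i(S+u)+Cf_i(S+v)-Cf_i(S)-Cf_i(S+u+v)$ by less than $2$, while the added term raises it by exactly $2$. So submodularity is preserved. After division by $C$ all values change by $o(1)$, and the argument above is unaffected.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that an arbitrary submodular function can be minimized almost optimally under cut budgets, in time that is fixed-parameter tractable in the total budget and the accuracy. As a consequence, the threshold for FPT approximation of recoverable submodular minimization is $1$ for the expected cost and $k$ for the worst-case cost. Table~\ref{tab:summary} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
Problem & Parameter & Result & Reference\\ \hline
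cut budgets, any submodular $g$ & $(K,1/\eps)$ & ratio $1+\eps$, FPT & Thm.~\ref{thm:main}\\
submodular budgets, feasibility & $K$ & FPT & Prop.~\ref{prop:feasible}\\
expected cost & $(k,d,1/\eps)$ & ratio $1+\eps$, FPT & Cor.~\ref{cor:recoverable}\\
worst-case cost & $(k,d,1/\eps)$ & ratio $k+\eps$, FPT & Cor.~\ref{cor:recoverable}\\
either cost, exact, $k=1$ & $d$ & $\mathsf{W}[1]$-hard & Prop.~\ref{prop:exact}\\
worst-case cost, ratio $k-\eps$, $d=0$ & -- & $2^{\Omega(|V|)}$ queries & Thm.~\ref{thm:lower}
\end{tabular}
\caption{Overview of the results. Here $K$ is the total budget, $k$ is the number of scenarios, and $d$ is the recourse bound.}
\label{tab:summary}
\end{table}

Two questions remain open. First, we have not tried to optimize the exponent in Theorem~\ref{thm:main}. Can the dependence on the parameters be reduced to $(K/\eps)^{O(K)}$? Second, do Theorem~\ref{thm:main} and Proposition~\ref{prop:feasible} have a common generalization, in which the objective and the integer-valued budget functions are all given by oracles? Our proof of Lemma~\ref{lem:chains} needs the budget functions to be sums over edges, so this would require a further idea.

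\begin{thebibliography}{99}

\bibitem{BEK}
E.~Bampis, B.~Escoffier, and A.~Kononov.
LP-based algorithms for multistage minimization problems.
arXiv:1909.10354, 2019.

\bibitem{Burch}
C.~Burch, R.~Carr, S.~Krumke, M.~Marathe, C.~Phillips, and E.~Sundberg.
A decomposition-based pseudoapproximation algorithm for network flow inhibition.
In \emph{Network Interdiction and Stochastic Integer Programming}, pages 51--68. Kluwer, 2003.

\bibitem{CZ}
S.~R. Chestnut and R.~Zenklusen.
Hardness and approximation for network flow interdiction.
\emph{Networks}, 69(4):378--387, 2017.

\bibitem{CT}
Y.~Cong and K.~Tian.
A Lagrangian approach to interdiction of linear minimization problems.
arXiv:2604.23334, 2026.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Dilworth}
R.~P. Dilworth.
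A decomposition theorem for partially ordered sets.
\emph{Ann. of Math.}, 51(1):161--166, 1950.

\bibitem{IB}
R.~Iyer and J.~Bilmes.
Submodular optimization with submodular cover and submodular knapsack constraints.
In \emph{Proc.\ NIPS 2013}. arXiv:1311.2106.

\bibitem{KKKO}
N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, and Y.~Okamoto.
Submodular reassignment problem for reallocating agents to tasks with synergy effects.
\emph{Discrete Optim.}, 44:100631, 2022.

\bibitem{KS}
N.~Kakimura and I.~Schlotter.
Parameterized complexity of submodular minimization under uncertainty.
In \emph{Proc.\ SWAT 2024}, LIPIcs 294, pages 30:1--30:17, 2024. Full version: arXiv:2404.07516.

\bibitem{KKPW}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Directed flow-augmentation.
In \emph{Proc.\ STOC 2022}, pages 938--947, 2022.

\bibitem{KLMPW}
S.~Kratsch, S.~Li, D.~Marx, M.~Pilipczuk, and M.~Wahlstr\"om.
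Multi-budgeted directed cuts.
\emph{Algorithmica}, 82(8):2135--2155, 2020.

\bibitem{LLMS}
C.~Liebchen, M.~E. L\"ubbecke, R.~H. M\"ohring, and S.~Stiller.
The concept of recoverable robustness, linear programming recovery, and railway applications.
In \emph{Robust and Online Large-Scale Optimization}, LNCS 5868, pages 1--27. Springer, 2009.

\bibitem{OS}
S.~Oum and M.~Soko{\l}owski.
Polynomial-size encoding of all cuts of small value in integer-valued symmetric submodular functions.
In \emph{Proc.\ ESA 2026}. arXiv:2603.10710.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SF}
Z.~Svitkina and L.~Fleischer.
Submodular approximation: sampling-based algorithms and lower bounds.
\emph{SIAM J. Comput.}, 40(6):1715--1737, 2011.

\bibitem{Vondrak}
J.~Vondr\'ak.
Symmetry and approximability of submodular maximization problems.
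\emph{SIAM J. Comput.}, 42(1):265--304, 2013.

\end{thebibliography}

\end{document}
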